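\documentclass[11pt]{article}

\title{Sharp distortion bounds for curves \\ of finite Loewner energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\ud}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\maketitle

\begin{abstract}
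We prove that a Jordan curve with Loewner energy $I$ is the image of a circle under a $C(1+I)$-quasiconformal map of the sphere, and that linear growth is optimal. Earlier results give only an exponential bound. We also answer a question of Martin and Yao by comparing $I$ with the renormalized energy of the harmonic extension of the welding homeomorphism. This energy is bounded below by a multiple of $I$, with a sharp constant, and grows at most like $I^3$, with a sharp exponent. The main step is to show that the Ahlfors--Weill map of the curve becomes a quasiconformal reflection after a modification on a set of hyperbolic area $O(I)$.
\end{abstract}

\section{Introduction}

The Loewner energy is a M\"obius invariant measure of how far a Jordan curve is from a circle. Rohde and Wang \cite{RW} defined it as the Dirichlet energy of a Loewner driving function, following the chordal version of \cite{FS,W1}. Wang \cite{W2} then identified it with the universal Liouville action of Takhtajan and Teo \cite{TT}. The curves of finite energy are the Weil--Petersson quasicircles. Many other quantities are finite exactly on this class \cite{Bishop}, but much less is known about how their sizes are related. In this article, we determine the optimal growth of quasiconformal distortion in terms of Loewner energy.

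Let $\gamma$ be a Jordan curve in $\Chat$ with complementary components $\Omega$ and $\Omega^*$. Let $f:\ud\to\Omega$ and $g:\ud^*\to\Omega^*$ be conformal maps, where $\ud$ is the unit disk and $\ud^*=\Chat\setminus\overline\ud$. If we choose coordinates in which $g(\infty)=\infty$, the \textit{Loewner energy} of $\gamma$ is
\begin{equation}\label{eq:energy}
I(\gamma)=\frac1\pi\int_{\ud}\left|\frac{f''}{f'}\right|^2dm+\frac1\pi\int_{\ud^*}\left|\frac{g''}{g'}\right|^2dm+4\log\left|\frac{f'(0)}{g'(\infty)}\right|,
\end{equation}
where $m$ is Lebesgue measure. The \textit{quasicircle constant} $Q(\gamma)$ is the least $Q\geq1$ such that $\gamma$ is the image of a circle under a $Q$-quasiconformal homeomorphism of $\Chat$.

One of the first results about Loewner energy was that it controls the quasicircle constant; see \cite{W1} for chords and \cite[Prop.\ 2.9]{RW} for loops. This is the source of the compactness used in minimization problems and in the large deviation theory of Schramm--Loewner evolution \cite{RW,PW}. Our main result gives the optimal form of this control.

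\begin{thm}[Linear growth]\label{thm:main}
There is a universal constant $C$ such that every Jordan curve $\gamma$ of finite Loewner energy satisfies
\[
Q(\gamma)\leq C\big(1+I(\gamma)\big).
\]
Conversely, for every $t>0$ there is an analytic Jordan curve $\gamma$ with $I(\gamma)=t$ and $Q(\gamma)\geq t/(3\pi)$.
\end{thm}

We recall what was known. The bound of \cite{RW} is not explicit, as Martino and Wang point out in their recent comparison of the Loewner and M\"obius energies \cite{MW}. Bridgeman, Bromberg, Vargas Pallete and Wang \cite{BBVW} bounded the Weil--Petersson distance from $\gamma$ to the circle linearly in $1+I(\gamma)$. This distance dominates a multiple of the Teichm\"uller distance \cite{TT}, so their result gives $Q(\gamma)\leq e^{C(1+I(\gamma))}$. We are not aware of any subexponential bound in the literature.

The usual ways of recognizing a quasicircle also lose an exponential factor. The determinant formula of \cite{TT} only keeps the norm of the Grunsky operator at a distance of order $e^{-I/12}$ from $1$. Ahlfors' three-point constant really can be exponentially large: the Cassini ovals of Section~\ref{sec:cassini} have a neck whose width is of order $e^{-I/6}$. Our proof avoids these quantities. We use the energy to bound the \emph{size of the region} in which the two sides of $\gamma$ fail to look like complementary round disks, and we need no information on how degenerate the curve is there.

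\subsection{Proof overview}

A \textit{reflection} across $\gamma$ is an orientation-reversing quasiconformal map $r:\Omega\to\Omega^*$ that extends continuously to the identity on $\gamma$. We write $K_r(z)\geq1$ for the ratio of the singular values of its differential at $z$. It is known (see \cite[Thm.\ 4]{Smirnov}) that
\begin{equation}\label{eq:QK}
Q(\gamma)^2=\inf_r\|K_r\|_\infty .
\end{equation}
We start from the map introduced by Ahlfors and Weill \cite{AW}. It is a reflection when $\gamma$ is close to a circle, but in general it is not injective and does not take values in $\Omega^*$. Using the Grunsky operators of both sides of $\gamma$, we define a function $b\geq0$ on $\Omega$ whose integral against hyperbolic area is $O(I)$. Where $b$ is small, the Ahlfors--Weill map is injective and locally almost isometric (Lemma~\ref{lem:good}). We enclose the rest of $\Omega$ in disjoint hyperbolic polygons with $O(I)$ sides in total. A polygon with $n$ sides and its counterpart in $\Omega^*$ can each be parametrized by the disk with dilatation $O(n)$ and prescribed boundary values (Lemma~\ref{lem:fill}). Composing these parametrizations completes the reflection with dilatation $O(1+I^2)$.

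This reflection is also efficient on average. Let $A$ denote hyperbolic area, with curvature $-1$, and put $\KK_r=\frac12(K_r+K_r^{-1})$. For $1\leq p<\infty$, define the \textit{least mean distortion}
\begin{equation}\label{eq:Ep}
E_p(\gamma):=\inf_r\int_\Omega\big(\KK_r^p-1\big)\,dA,
\end{equation}
where the side $\Omega$ is regarded as part of the data. Martin and Yao \cite{MY} associate a canonical energy $\mathcal S$ with each Weil--Petersson circle homeomorphism, namely the antiholomorphic energy of its harmonic extension to the hyperbolic plane; see also \cite{DMM}. In their normalization $E_1(\gamma)=8\mathcal S(\varphi^{-1})$, where $\varphi=g^{-1}\circ f|_{\partial\ud}$ is the welding of $\gamma$. They ask in \cite[Sec.\ 8]{MY} how this energy compares with the Loewner energy. The case $p=1$ of the next theorem answers their question.

\begin{thm}\label{thm:mean}
For each $p\in[1,\infty)$ there are constants $c_p,C_p>0$ such that every Jordan curve $\gamma$ with $I=I(\gamma)<\infty$ satisfies
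\begin{equation}\label{eq:mean}
2\pi p\,I\ \leq\ E_p(\gamma)\ \leq\ 2\pi p\,I+C_p\big(I^2+I^{2p+1}\big).
\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{eq:mean-sharp}
\inf_{I(\gamma)=t}E_p(\gamma)=2\pi p\,t\qquad\text{and}\qquad\sup_{I(\gamma)=t}E_p(\gamma)\geq c_p\,t^{2p+1}.
\end{equation}
\end{thm}

A linear lower bound with a smaller constant can be extracted from the Hilbert--Schmidt estimates of Hu and Shen \cite{HuShen}. We obtain the sharp constant by placing the Weil--Petersson distance between the two energies: $\pi I\leq d_{\WP}(\id,\varphi)^2\leq\frac12E_1$ (Proposition~\ref{prop:lower}). The constants $C$ and $C_p$ come from a compactness argument, and we do not determine their best values.

\begin{remark}
Theorem~\ref{thm:main} has two immediate consequences. First, the Teichm\"uller distance from $\id$ to $\varphi$ equals $\log Q(\gamma)$, and both this distance and $d_{\WP}$ are right-invariant. Proposition~\ref{prop:lower} therefore gives
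\[
d_{\mathrm{Teich}}\leq2\log(1+d_{\WP})+C
\]
on the Weil--Petersson Teichm\"uller space, in place of the linear comparison used above. Second, by Ahlfors' inequality \cite{Ahlfors}, the Grunsky operator has norm at most $(Q^2-1)/(Q^2+1)$. Its norm is thus at most $1-c(1+I)^{-2}$ for a universal $c>0$.
\end{remark}

The article is organized as follows. Section~\ref{sec:prelim} contains two integral estimates derived from the Grunsky operator. In Section~\ref{sec:proof}, we construct the reflection, analyze the Cassini ovals, and prove Theorem~\ref{thm:main}. Section~\ref{sec:mean} is devoted to Theorem~\ref{thm:mean}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\gamma$ is a quasicircle, so $m(\gamma)=0$. The letters $c,C$ denote positive universal constants that may change from line to line. We allow quasiconformal maps to reverse orientation, and we write $\iota(x)=1/\bar x$.

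The conformal radius of $\Omega$ at $z=f(x)$ is $R_\Omega(z)=(1-|x|^2)|f'(x)|$. The hyperbolic metric is $2|dz|/R_\Omega(z)$, so that $dA=4\,dm/R_\Omega^2$. We use the same symbols $d$ and $A$ for hyperbolic distance and area in $\Omega$, $\Omega^*$ and $\ud$. For $z\in\Omega$ and $w\in\Omega^*$, set
\begin{equation}\label{eq:Lambda}
\Lambda(z,w):=\frac{R_\Omega(z)R_{\Omega^*}(w)}{|z-w|^2}.
\end{equation}
This quantity is M\"obius invariant, which defines it also when one of the points is $\infty$. For the unit circle, $\Lambda(z,\iota(z))=1$.

\subsection{The Grunsky operator and the area deficit}

The \textit{Grunsky operator} $B_\Omega$ is the integral operator on $L^2(\ud,m)$ with the holomorphic kernel
\[
\ell(x,y)=\frac1\pi\left(\frac{f'(x)f'(y)}{(f(x)-f(y))^2}-\frac1{(x-y)^2}\right).
\]
We define $B_{\Omega^*}$ in the same way, using a conformal map from $\ud$ onto $\Omega^*$. Both operators have norm at most $1$. The following formula is due to Takhtajan and Teo \cite[Ch.\ 2]{TT}; see also \cite{W2,FVW}.

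\begin{thmx}\label{thm:det}
If $I(\gamma)<\infty$, then $\gamma$ is a quasicircle, both operators $B=B_\Omega$ and $B=B_{\Omega^*}$ are Hilbert--Schmidt, and $I(\gamma)=-12\log\det(1-BB^*)$. In particular, $\|B\|_{\HS}^2\leq I(\gamma)/12$.
\end{thmx}

We will use the following density for the Hilbert--Schmidt norm.

\begin{df}
The \textit{area deficits} at $z\in\Omega$ and at $w\in\Omega^*$ are
\[
\beta(z):=1-\frac1{4\pi}\int_{\Omega^*}\Lambda(z,\cdot)^2\,dA,\qquad
\beta_*(w):=1-\frac1{4\pi}\int_{\Omega}\Lambda(\cdot,w)^2\,dA .
\]
\end{df}

Given $z\in\Omega$, there is a M\"obius coordinate in which $z=\infty$ and $\Omega=h(\ud^*)$ for a conformal map of the form $h(x)=x+\sum_{n\geq1}a_nx^{-n}$. We call it a \textit{normalized chart at $z$}. In this chart, $\Omega^*\subset\{|w|\leq2\}$ and $\Lambda(z,w)=R_{\Omega^*}(w)$. Together with the area theorem, this gives
\begin{equation}\label{eq:chart}
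\frac1{4\pi}\Lambda(z,w)^2\,dA(w)=\frac1\pi\,dm(w),\qquad
\beta(z)=1-\frac{m(\Omega^*)}\pi=\sum_{n\geq1}n|a_n|^2 .
\end{equation}
In particular $0\leq\beta\leq1$. The same statements hold with the two sides exchanged.

\begin{lem}\label{lem:beta}
We have $\int_\Omega\beta\,dA=4\pi\|B_\Omega\|_{\HS}^2$ and $\int_{\Omega^*}\beta_*\,dA=4\pi\|B_{\Omega^*}\|_{\HS}^2$.
\end{lem}

\begin{proof}
By symmetry, it suffices to show that
\begin{equation}\label{eq:berezin}
\beta(f(x))=\pi(1-|x|^2)^2\int_\ud|\ell(x,y)|^2\,dm(y).
\end{equation}
The kernel $\ell$ is unchanged when $f$ is postcomposed with a M\"obius map. Under automorphisms of $\ud$, it transforms as a holomorphic differential in each variable. We may therefore assume that $x=0$ and $f(y)=h(1/y)$ with $h$ as above. Then $\pi\ell(0,y)=-f'(y)-y^{-2}=-\sum_nna_ny^{n-1}$, and \eqref{eq:berezin} follows from \eqref{eq:chart}.
\end{proof}

\subsection{The Ahlfors--Weill map}

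For $x\in\ud$, let $M_x$ be the M\"obius map that agrees with $f$ to second order at $x$, and let $Sf$ be the Schwarzian derivative of $f$. Define
\[
r_0(f(x)):=M_x(\iota(x)),\qquad\sigma(f(x)):=\tfrac12(1-|x|^2)^2|Sf(x)| .
\]
The smooth map $r_0:\Omega\to\Chat$ and the function $\sigma$ do not depend on the choice of $f$, and their definitions commute with M\"obius maps. Ahlfors and Weill \cite{AW} showed that $|\partial r_0|=\sigma\,|\bar\partial r_0|$. They also showed that any locally univalent meromorphic $f$ with $\sup\sigma<1$ maps $\ud$ conformally onto a quasidisk, and that $r_0$ is then a reflection. We denote the analogue of $\sigma$ on $\Omega^*$ by $\sigma_*$.

If $\psi$ is holomorphic in $\ud$ and $u(x)=(1-|x|^2)^2|\psi(x)|$, then
\begin{equation}\label{eq:meanvalue}
\sup_\ud u^2\leq\frac3{4\pi}\int_\ud u^2\,dA .
\end{equation}
At the origin this is the sub-mean value inequality, and at other points it follows by M\"obius invariance. The next estimate comes from restricting the Grunsky kernel to the diagonal, a device used extensively in \cite{HS}. We include the proof because we need the exact constant.

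\begin{lem}\label{lem:sigma}
We have $\int_\Omega\sigma^2\,dA\leq\pi I(\gamma)$ and $\sup\sigma^2\leq\frac34I(\gamma)$. The same bounds hold for $\sigma_*$.
\end{lem}

\begin{proof}
Write $\ell(x,y)=\sum_{j,k\geq0}\ell_{jk}x^jy^k$ and $N_n=(n+1)(n+2)(n+3)$. We have $Sf(x)=6\pi\ell(x,x)$, as well as
\[
\int_\ud|x|^{2n}(1-|x|^2)^2\,dm=\frac{2\pi}{N_n},\qquad\sum_{j+k=n}(j+1)(k+1)=\frac{N_n}6 .
\]
By the Cauchy--Schwarz inequality,
\[
\int_\Omega\sigma^2\,dA=36\pi^2\sum_{n\geq0}\frac{2\pi}{N_n}\bigg|\sum_{j+k=n}\ell_{jk}\bigg|^2
\leq12\pi^3\sum_{j,k\geq0}\frac{|\ell_{jk}|^2}{(j+1)(k+1)}=12\pi\|B_\Omega\|_{\HS}^2 .
\]
Theorem~\ref{thm:det} gives the first bound, and \eqref{eq:meanvalue} then gives the second.
\end{proof}

\section{Proof of the linear bound for the quasicircle constant}\label{sec:proof}

For asymptotically conformal curves, it is classical to use an explicit extension such as $r_0$ near the curve and to complete it in some way on the remaining compact set \cite{BP}. We make both steps quantitative. We first find a set of controlled area outside of which $r_0$ is well behaved (Lemma~\ref{lem:good}), and then bound the cost of the completion (Lemma~\ref{lem:fill} and Proposition~\ref{prop:surgery}). The examples and the proof of Theorem~\ref{thm:main} close the section.

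\subsection{Points from which the curve looks round}

If $\beta(z)$ is small, then $\Omega^*$ nearly fills the unit disk in a normalized chart at $z$. This is not enough for our purposes, since thin channels of $\Omega$ may still cut across that disk. To exclude them, we add an average of the deficit of the other side:
\begin{equation}\label{eq:b}
b(z):=\beta(z)+\frac1{4\pi}\int_{\Omega^*}\beta_*(w)\Lambda(z,w)^2\,dA(w),\qquad z\in\Omega .
\end{equation}
Since $\frac1{4\pi}\int_\Omega\Lambda(\cdot,w)^2\,dA\leq1$ for every $w$, Lemma~\ref{lem:beta} and Theorem~\ref{thm:det} give
\begin{equation}\label{eq:b-int}
\int_\Omega b\,dA\leq\int_\Omega\beta\,dA+\int_{\Omega^*}\beta_*\,dA\leq\frac{2\pi}3I(\gamma).
\end{equation}
In the next two lemmas, no bound on the energy or on the quasicircle constant is assumed.

\begin{lem}\label{lem:round}
Let $\gamma_j$ be quasicircles with sides $\Omega_j,\Omega_j^*$, and let $z_j\in\Omega_j$ satisfy $b(z_j)\to0$. View $\gamma_j$ in a normalized chart at $z_j$, with conformal map $h_j:\ud^*\to\Omega_j$. Then $h_j\to\id$ locally uniformly in $\ud^*$, and for every $\delta\in(0,1)$ and all large $j$,
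\begin{equation}\label{eq:round}
\{|w|\leq1-\delta\}\subset\Omega_j^*\subset\{|w|\leq1+\delta\}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:chart}, the convergence $\beta(z_j)\to0$ implies that $h_j(x)-x\to0$ uniformly on compact subsets of $\ud^*$ and that $m(\Omega_j^*)\to\pi$. Hence
\begin{equation}\label{eq:one-side}
\Omega_j^*\subset\{|w|\leq1+o(1)\}\qquad\text{and}\qquad m(\ud\setminus\Omega_j^*)\to0 .
\end{equation}
It remains to prove the first inclusion in \eqref{eq:round}. It suffices to do so along some subsequence of any given subsequence.

By \eqref{eq:chart} and \eqref{eq:b}, we also have $\int_{\Omega_j^*}\beta_*\,dm\to0$. Apply Markov's inequality to $\beta_*$, and the Hardy--Littlewood maximal inequality to the indicator of $\ud\setminus\Omega_j^*$. For large $j$, this yields points $w_j\in\Omega_j^*$ with $|w_j|<1/2$ such that $\beta_*(w_j)\to0$ and
\begin{equation}\label{eq:maximal}
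\sup_{0<s\leq1/2}s^{-2}\,m\big(\Omega_j\cap\{|w-w_j|\leq s\}\big)\to0 .
\end{equation}
Put $R_j=R_{\Omega_j^*}(w_j)\leq2$. A normalized chart at $w_j$ is given by a map
\[
T_j(w)=\frac{R_j}{w-w_j}+\tau_j .
\]
Here $|\tau_j|\leq2$, because $\tau_j=T_j(\infty)$ belongs to $T_j(\Omega_j)$. Since $\beta_*(w_j)\to0$, the argument for \eqref{eq:one-side} applies with the sides exchanged and gives
\begin{equation}\label{eq:other-side}
T_j(\Omega_j)\subset\{|\zeta|\leq1+o(1)\}\qquad\text{and}\qquad m\big(\ud\setminus T_j(\Omega_j)\big)\to0 .
\end{equation}

We claim that $R_j>1/4$ for large $j$. By \eqref{eq:other-side}, the part of $T_j(\Omega_j)$ in the annulus $\{1/2\leq|\zeta-\tau_j|\leq4\}$ eventually has area at least $\pi/2$. On this annulus $|(T_j^{-1})'|\geq R_j/16$. Therefore
\[
m\big(\Omega_j\cap\{|w-w_j|\leq2R_j\}\big)\geq\pi R_j^2/512,
\]
and the claim follows from \eqref{eq:maximal}.

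We can now pass to a subsequence along which $T_j$ converges to a M\"obius map $T$. Let $D$ be the round disk $T^{-1}(\ud^*)$. By \eqref{eq:other-side}, each compact subset of $D$ lies in $\Omega_j^*$ for large $j$, so $D\subset\ud$ by \eqref{eq:one-side}. If $D\neq\ud$, then $\ud\cap T^{-1}(\ud)$ contains a closed disk $X$ of positive radius. Then \eqref{eq:one-side} gives $m(X\cap\Omega_j)\to0$, while \eqref{eq:other-side} gives $m(X\setminus\Omega_j)\to0$. This is impossible, so $D=\ud$.
\end{proof}

\begin{lem}\label{lem:good}
For every $\rho>0$ there is $\ep>0$ with the following property. Let $\gamma$ be any quasicircle, and let $U$ be the set of points of $\Omega$ within hyperbolic distance $\rho$ of some point where $b<\ep$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $z\in U$ satisfies $r_0(z)\in\Omega^*$, $\sigma(z)\leq1/2$ and $\Lambda(z,r_0(z))\geq1/2$.
\item If $z,z'\in U$ and at least one of $d(z,z')$ and $d(r_0(z),r_0(z'))$ is at most $1$, then
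\[
\tfrac12\,d(z,z')\leq d(r_0(z),r_0(z'))\leq2\,d(z,z').
\]
\end{enumerate}
In particular, $r_0$ is injective on $U$.
\end{lem}

\begin{proof}
Consider a sequence of quasicircles $\gamma_j$ and points $z_j\in\Omega_j$, where $z_j$ is within distance $\rho$ of a point at which $b<1/j$. Work in a normalized chart at the latter point, and denote the Ahlfors--Weill map by $r_j$. By Lemma~\ref{lem:round}, $h_j\to\id$ in $\ud^*$, and the points $z_j$ stay in a compact subset of $\ud^*$. By \eqref{eq:round} and the Carath\'eodory kernel theorem, suitably normalized conformal maps $g_j:\ud\to\Omega_j^*$ converge to the identity in $\ud$. It follows that $\sigma\to0$ and $r_j\to\iota$, the latter with all derivatives, on compact subsets of $\ud^*$. It also follows that $\Lambda$ converges, on compact subsets of $\ud^*\times\ud$, to the corresponding function for the unit circle. Thus $z_j$ satisfies (i) for large $j$. As the sequence was arbitrary, (i) holds for all sufficiently small $\ep$.

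Now suppose that (ii) fails for $\ep=1/j$ at pairs $z_j,z_j'$, and keep the charts attached to $z_j$. We claim that $z_j'$ also stays in a compact subset of $\ud^*$. This is clear when $d(z_j,z_j')\leq1$. Otherwise $w_j'=r_j(z_j')$ is within distance $1$ of $r_j(z_j)$, so it stays in a compact subset of $\ud$. By \eqref{eq:round}, $|z_j'-w_j'|$ is then bounded below. Part (i), applied to $z_j'$, gives $\Lambda(z_j',w_j')\geq1/2$. Since $R_{\Omega_j^*}\leq2$, the conformal radius $R_{\Omega_j}(z_j')$ is bounded below whenever $z_j'\neq\infty$. On the other hand, $\Omega_j\subset\{|z|>t_j\}$ for some $t_j\to1$, so by domain monotonicity
\[
R_{\Omega_j}(z)\leq\big(|z|^2-t_j^2\big)/t_j .
\]
Hence $\liminf|z_j'|>1$, which proves the claim.

The points $h_j^{-1}(z_j)$ and $h_j^{-1}(z_j')$ therefore lie in a fixed closed hyperbolic ball in $\ud^*$. On this ball, $g_j^{-1}\circ r_j\circ h_j$ converges in $C^1$ to the isometry $\iota$, so it is $2$-bi-Lipschitz for large $j$. This contradicts the choice of $z_j$ and $z_j'$.
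\end{proof}

\subsection{Filling a closed curve}

For $s,t\in\R/n\Z$, we write $|s-t|$ for their distance in $\R/n\Z$. The hypothesis of the next lemma restricts a curve only at unit scale. At larger scales it may be long and thin, or spiral.

\begin{lem}\label{lem:fill}
Let $M\geq1$ and $n\geq7$. Let $\alpha$ be a map from $\R/n\Z$ to the hyperbolic plane such that
\begin{equation}\label{eq:chordarc}
M^{-1}\min\{|s-t|,1\}\leq d(\alpha(s),\alpha(t))\leq M|s-t|\qquad\text{for all }s,t,
\end{equation}
and let $W$ be the compact Jordan region bounded by $\alpha$. Then the map $e^{2\pi is/n}\mapsto\alpha(s)$ extends to a homeomorphism $\overline\ud\to W$ that is $C_Mn$-quasiconformal in $\ud$, where $C_M$ depends only on $M$.
\end{lem}

\begin{proof}
After reflecting, we may assume that $\alpha$ is positively oriented. Let $\Psi:\overline\ud\to W$ be the conformal map with $\Psi(e^{2\pi ij/3})=\alpha(jn/3)$ for $j=0,1,2$. Write $\Psi(e^{i\theta})=\alpha(u(\theta))$, where $u$ is an increasing homeomorphism of $\R$ with $u(\theta+2\pi)=u(\theta)+n$. Let $J,J'\subset\R$ be adjacent closed intervals of the same length $h$, in either order, with common endpoint $\theta$. Let $l$ and $l'$ be the lengths of $u(J)$ and $u(J')$. We claim that
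\begin{equation}\label{eq:qs}
l'\leq C_M\,n\,l .
\end{equation}

If $h\geq2\pi$, then $l'\leq2l$ by periodicity. If $h<2\pi$, then $l'\leq n\delta$, where $\delta=\min\{l',1\}$. It is thus enough to prove $\delta\leq C_Ml$, and we may assume that $\delta>2M^2l$.

Let $X=e^{iJ}$, and let $Y\subset\partial\ud$ be the arc that $\Psi$ maps onto $\alpha(\{s:|s-u(\theta)|\geq\delta\})$. Since $l<1$ and $2\delta<n/3$, the arc $X$ contains at most one cube root of unity, and $Y$ contains at least two. Hence $h\leq4\pi/3$, $\operatorname{diam}X\geq h/3$ and $\operatorname{diam}Y\geq\sqrt3$. One endpoint of $Y$ lies in $e^{iJ'}$, so
\[
\operatorname{dist}(X,Y)\leq h\leq3\min\{\operatorname{diam}X,\operatorname{diam}Y\}.
\]
Consequently, the family of curves joining $X$ to $Y$ in $\ud$ has modulus at least a universal constant $c_0>0$; see, e.g., \cite[Secs.\ 5 and 7]{Vuorinen}. By \eqref{eq:chordarc}, the image of each of these curves under $\Psi$ crosses the hyperbolic annulus with center $\alpha(u(\theta))$ and radii $Ml$ and $\delta/M$. Conformal invariance of the modulus gives
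\[
\frac{2\pi}{c_0}\geq\log\frac{\tanh(\delta/2M)}{\tanh(Ml/2)}\geq\log\frac{\delta}{2M^2l}.
\]
This proves \eqref{eq:qs}.

We have shown that $u$ is $\varrho$-quasisymmetric with $\varrho=C_Mn$. By Lehtinen's theorem \cite{Lehtinen}, a $\varrho$-quasisymmetric homeomorphism of $\R$ has a Beurling--Ahlfors extension \cite{BA} to the upper half-plane with dilatation at most $2\varrho$. This extension conjugates translation by $2\pi$ to translation by $n$. It therefore descends, through the coverings $z\mapsto e^{iz}$ and $z\mapsto e^{2\pi iz/n}$, to a $2\varrho$-quasiconformal self-map $V$ of $\ud\setminus\{0\}$ with $V(e^{i\theta})=e^{2\pi iu(\theta)/n}$. The puncture is removable, and $\Psi\circ V^{-1}$ is the required map.
\end{proof}

\subsection{Construction of the reflection}

Consider the tiling of the hyperbolic plane by closed regular heptagons with angles $2\pi/3$. Three tiles meet at each vertex, and each tile has area $\pi/3$. From now on, $\ep$ is the universal constant given by Lemma~\ref{lem:good} when $\rho$ is the diameter of a tile.

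\begin{prop}\label{prop:surgery}
Let $\gamma$ be a quasicircle for which $a:=A(\{z\in\Omega:b(z)\geq\ep\})$ is finite. Then there are a reflection $r$ across $\gamma$ and a compact set $W\subset\Omega$ such that
\[
A(W)\leq Ca,\qquad\|K_r\|_\infty\leq3+Ca^2,
\]
and such that $r=r_0$ and $\sigma\leq1/2$ on $\Omega\setminus W$.
\end{prop}

\begin{proof}
Tile $\Omega$ as above, and call a tile \textit{bad} if $b\geq\ep$ everywhere on it. There are at most $3a/\pi$ bad tiles. Since only three tiles meet at a vertex, the boundary of their union consists of disjoint simple closed edge paths. Let $W_1,\dots,W_k$ be the compact Jordan regions bounded by the outermost of these paths, and let $W$ be their union, which may be empty. The regions $W_i$ are disjoint, and $W$ contains every bad tile. Let $n_i$ be the number of edges of $\partial W_i$. Each such edge belongs to a bad tile, so $\sum_in_i\leq Ca$. The Gauss--Bonnet formula gives $0<A(W_i)\leq\pi n_i/3-2\pi$. Thus $n_i\geq7$ and $A(W)\leq Ca$.

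The set $G=\Omega\setminus\operatorname{int}W$ is a union of tiles that are not bad, so it lies in the set $U$ of Lemma~\ref{lem:good}. In particular, $r_0$ maps $G$ injectively into $\Omega^*$, with dilatation $(1+\sigma)/(1-\sigma)\leq3$. In a normalized chart at any fixed point of $\Omega$, we have $R_{\Omega^*}\leq2$, so Lemma~\ref{lem:good}(i) gives
\[
|z-r_0(z)|^2\leq4R_\Omega(z)\longrightarrow0\qquad\text{as }z\in G\text{ tends to }\gamma .
\]
Hence $r_0$, extended by the identity on $\gamma$, is an embedding of the compact connected surface $G\cup\gamma$ into $\Chat$. By invariance of domain and the Jordan curve theorem, the complement of its image consists of disjoint Jordan domains, one bounded by each of the curves $\gamma,r_0(\partial W_1),\dots,r_0(\partial W_k)$. The domain bounded by $\gamma$ is $\Omega$, because $r_0(G)\subset\Omega^*$. The closures $W_1^*,\dots,W_k^*$ of the others lie in $\Omega^*$, and together with $r_0(G)$ they cover $\Omega^*$.

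Let $\alpha_i:\R/n_i\Z\to\partial W_i$ traverse each edge at constant speed in unit time. Consecutive edges meet at the angle $2\pi/3$, and disjoint edges of the tiling are a definite distance apart. So $\alpha_i$ satisfies \eqref{eq:chordarc} in $\Omega$ with a universal constant $M$. By Lemma~\ref{lem:good}(ii), the curve $r_0\circ\alpha_i$ satisfies \eqref{eq:chordarc} in $\Omega^*$ with the constant $2M$. Applying Lemma~\ref{lem:fill} to these two curves, we obtain $Cn_i$-quasiconformal maps $\Psi_i:\overline\ud\to W_i$ and $\Psi_i^*:\overline\ud\to W_i^*$ with $\Psi_i^*=r_0\circ\Psi_i$ on $\partial\ud$. Define
\[
r=r_0\quad\text{on }G,\qquad r=\Psi_i^*\circ\Psi_i^{-1}\quad\text{on }W_i .
\]
This is a homeomorphism $\Omega\to\Omega^*$ that extends to the identity on $\gamma$, so it reverses orientation. Its dilatation on $W_i$ is at most $Cn_i^2\leq Ca^2$. The piecewise analytic curves $\partial W_i$ are removable for quasiconformal maps, so $r$ is a reflection with the stated properties.
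\end{proof}

\subsection{Cassini ovals}\label{sec:cassini}

For $0<k<1$, let $\gamma_k$ be the analytic Jordan curve $\{z:|z^2-k|=1\}$, and let $\Omega$ be its bounded side. As $k\to1$, the neck of $\gamma_k$, which has width $2\sqrt{1-k}$, closes up.

\begin{lem}\label{lem:cassini}
We have $I(\gamma_k)=-3\log(1-k^2)$. Moreover, there is a number $L\geq I(\gamma_k)/6$ such that
\[
Q(\gamma_k)\geq\frac{2L}\pi\qquad\text{and}\qquad E_p(\gamma_k)\geq2\pi L\left(\Big(\frac{2L^2}{\pi^2}\Big)^p-1\right)\quad\text{for all }p\geq1 .
\]
\end{lem}

\begin{proof}
The conformal maps onto the two sides are
\[
f(x)=\frac{\sqrt{1-k^2}\,x}{\sqrt{1-kx^2}},\qquad g(\zeta)=\zeta\sqrt{1+k\zeta^{-2}},
\]
with $f'(x)=\sqrt{1-k^2}\,(1-kx^2)^{-3/2}$ and $g'(\zeta)=(1+k\zeta^{-2})^{-1/2}$. Expanding $\log f'$ and $\log g'$ in power series, we find that the three terms of \eqref{eq:energy} equal $-\log(1-k^2)$ multiplied by $9/2$, $1/2$ and $-2$, respectively. This gives the formula for the energy.

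The welding $\zeta=\varphi(x)$ satisfies $\zeta^2=(x^2-k)/(1-kx^2)$. It fixes $\pm1$ and $\pm i$, and
\[
\tan\arg\zeta=\lambda\tan\arg x,\qquad\text{where }\lambda=\frac{1+k}{1-k}.
\]
Let $\theta\in(0,\pi/4)$ satisfy $\tan\theta=\lambda^{-1/2}$. Then $\varphi$ maps the four points $\pm e^{\pm i\theta}$ to the four points $\pm e^{\pm i(\pi/2-\theta)}$. Put $L=\log\cot(\theta/2)$. Since $1-k^2\geq1/\lambda$, we have $L\geq\frac12\log\lambda\geq I(\gamma_k)/6$.

Let $r$ be any reflection across $\gamma_k$. Then $F=\iota\circ g^{-1}\circ r\circ f$ is a quasiconformal self-map of $\ud$ that extends $\varphi$, and $K_F=K_r\circ f$. We regard $F$ as a self-map of the strip $\{s+it:|t|<\pi/2\}$, using the coordinate $\log\frac{1+x}{1-x}$ in the source and $\log\frac{1-i\zeta}{1+i\zeta}$ in the target. In these coordinates, both quadruples become the corners of the rectangle $P=\{|s|<L,\ |t|<\pi/2\}$. The top and bottom sides of $P$ are mapped to the parts of the boundary of the strip with $s\geq L$ and $s\leq-L$. The image of each vertical segment of $P$ therefore has length at least $2L$ inside $P$. Integrating in $s$ and using the Cauchy--Schwarz inequality, as in Gr\"otzsch's argument, we get
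\[
4L^2\leq\int_{P\cap F^{-1}(P)}|\partial_tF|\,dm\leq\Big(\int_PK_F\,dm\Big)^{1/2}m(P)^{1/2}.
\]
Since $m(P)=2\pi L$, the average of $K_F$ over $P$ is at least $4L^2/\pi^2$. The bound on $Q(\gamma_k)$ now follows from \eqref{eq:QK}. The bound on $E_p(\gamma_k)$ follows from Jensen's inequality, because $\KK_F\geq K_F/2$ and $dA=dm/\cos^2t\geq dm$ on the strip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:b-int} and Markov's inequality,
\begin{equation}\label{eq:a}
a=A(\{b\geq\ep\})\leq\frac{2\pi}{3\ep}\,I(\gamma).
\end{equation}
Proposition~\ref{prop:surgery} and \eqref{eq:QK} give $Q(\gamma)^2\leq3+CI(\gamma)^2$. For the converse, choose $k$ with $-3\log(1-k^2)=t$ and apply Lemma~\ref{lem:cassini}.
\end{proof}

\begin{remark}
The proof only uses the number of singular values above a fixed threshold. More precisely, let $\gamma$ be a quasicircle, possibly of infinite energy, such that $B_\Omega$ and $B_{\Omega^*}$ are each within $\sqrt{\ep/8}$ in norm of an operator of rank at most $N$. Then $Q(\gamma)\leq C(1+N)$. Indeed, \eqref{eq:berezin} says that $\beta(f(x))=\|B_\Omega k_x\|^2$ for the unit vectors $k_x(y)=\pi^{-1/2}(1-|x|^2)(1-x\bar y)^{-2}$, and $\int_\ud\|Tk_x\|^2\,dA(x)\leq4\pi\|T\|_{\HS}^2$ for every operator $T$. So each of $\beta$ and $\beta_*$ is at most $\ep/4$ plus a nonnegative function with integral at most $CN$. As in \eqref{eq:b-int}, we obtain $a\leq CN$, and Proposition~\ref{prop:surgery} applies.
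\end{remark}

\section{Mean distortion and harmonic extensions}\label{sec:mean}

As in the proof of Lemma~\ref{lem:cassini}, reflections across $\gamma$ correspond to quasiconformal extensions $F:\ud\to\ud$ of its welding $\varphi$. In terms of the Beltrami coefficient $\mu_F$, we have
\begin{equation}\label{eq:e}
e(\varphi):=\frac12E_1(\gamma)=\inf_F\int_\ud\frac{|\mu_F|^2}{1-|\mu_F|^2}\,dA .
\end{equation}

We need two known results. The Weil--Petersson Teichm\"uller space $T_0(1)$ is the set of weldings of finite-energy curves, modulo postcomposition with automorphisms of $\ud$. Let $\mathcal H$ be the Hilbert space of Beltrami differentials $\eta=(1-|x|^2)^2\overline{\psi(x)}$, with $\psi$ holomorphic in $\ud$, for which $\|\eta\|^2:=\int_\ud|\eta|^2\,dA$ is finite. By \eqref{eq:meanvalue}, $\sup|\eta|\leq\|\eta\|$. For $\|\eta\|<1$, let $w_\eta$ denote a quasiconformal self-map of $\ud$ with Beltrami coefficient $\eta$, and also its boundary values. The following facts are due to Takhtajan and Teo \cite{TT}; see also \cite{BBVW} for the gradient.

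\begin{thmx}\label{thm:WP}
The space $T_0(1)$ is a connected Hilbert manifold with a complete Riemannian metric, the Weil--Petersson metric, which is invariant under right composition. The map $\eta\mapsto w_\eta$ is a chart near $0\in\mathcal H$, in which the metric at the origin is $\|\cdot\|$. A quasicircle has finite energy if and only if $\int_\Omega\sigma^2\,dA<\infty$, and $I$ depends continuously on $Sf$ in the corresponding weighted $L^2$ norm. The function $\pi I$ is smooth on $T_0(1)$, and its gradient has length $2\big(\int_{\Omega^*}\sigma_*^2\,dA\big)^{1/2}$.
\end{thmx}

The next statement is contained in \cite[Thms.\ A and D]{MY}. The harmonic extension exists by \cite{Markovic}, its minimality among smooth competitors was proved in \cite{DMM}, and the bi-Lipschitz property is due to Wan \cite{Wan}.

\begin{thmx}\label{thm:harmonic}
For $\varphi\in T_0(1)$, the infimum in \eqref{eq:e} is finite and is attained at $F=G^{-1}$, where $G$ is the quasiconformal harmonic diffeomorphism of the hyperbolic disk that extends $\varphi^{-1}$. The map $G$ is bi-Lipschitz in the hyperbolic metric.
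\end{thmx}

To bound $d_{\WP}$ by the harmonic energy, we deform the conformal structure in the direction of the Hopf differential. This is the direction of steepest descent, as in the theory for closed surfaces \cite{Wolf}.

\begin{prop}\label{prop:lower}
If $\gamma$ has finite Loewner energy and welding $\varphi$, then
\[
\pi I(\gamma)\leq d_{\WP}(\id,\varphi)^2\leq e(\varphi).
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:WP} and Lemma~\ref{lem:sigma}, the gradient of $\pi I$ has length at most $2\sqrt{\pi I}$. So $\sqrt{\pi I}$ is $1$-Lipschitz on $T_0(1)$. It vanishes at $\id$, which proves the first inequality.

For the second, let $G$ be as in Theorem~\ref{thm:harmonic}, and put
\[
\nu=\mu_G,\qquad H=\frac{(1-|x|^2)^2|\partial G|^2}{(1-|G|^2)^2},\qquad\eta=H\nu .
\]
The hyperbolic Jacobian of $G$ is $H(1-|\nu|^2)$, so a change of variables gives $e(\varphi)=\int_\ud H|\nu|^2\,dA$. The function $\log H$ is bounded, and it satisfies the Bochner identity
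\[
\Delta\log H=2H(1-|\nu|^2)-2,
\]
where $\Delta$ is the hyperbolic Laplacian. As in \cite{Wan}, the Omori--Yau maximum principle applied to $\pm\log H$ gives $1\leq H\leq1+\sup H|\nu|^2\leq1+\sup|\eta|$. In particular,
\begin{equation}\label{eq:eta}
e(\varphi)\leq\|\eta\|^2\leq e(\varphi)\sup H;
\end{equation}
compare \cite[Thm.\ D]{MY}. Since the Hopf differential of $G$ is holomorphic, $\eta\in\mathcal H$. Thus $(\sup H-1)^2\leq\|\eta\|^2\leq e(\varphi)\sup H$, which implies
\begin{equation}\label{eq:H}
\sup H\leq e(\varphi)+2\qquad\text{and}\qquad\|\eta\|\leq e(\varphi)+2 .
\end{equation}

Fix $\delta\in(0,1)$. By Theorem~\ref{thm:WP}, we can choose $t>0$ so small that $t(e(\varphi)+2)\leq\delta$ and
\begin{equation}\label{eq:step}
d_{\WP}(\id,w_\xi)\leq(1+\delta)\|\xi\|\qquad\text{for all }\xi\in\mathcal H\text{ with }\|\xi\|\leq t(e(\varphi)+2).
\end{equation}
The map $w_{t\eta}\circ G^{-1}$ extends $w_{t\eta}\circ\varphi$. At the point $G(x)$, its Beltrami coefficient has modulus $|\nu-t\eta|/|1-t\bar\eta\nu|$, evaluated at $x$. Using this map as a competitor in \eqref{eq:e} and changing variables, we obtain
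\begin{equation}\label{eq:descent}
\begin{split}
e(w_{t\eta}\circ\varphi)&\leq\int_\ud\frac{H|\nu-t\eta|^2}{1-t^2|\eta|^2}\,dA
=\int_\ud H|\nu|^2\,\frac{(1-tH)^2}{1-t^2H^2|\nu|^2}\,dA\\
&\leq\int_\ud H|\nu|^2\,\frac{1-tH}{1+tH}\,dA
\leq e(\varphi)-\frac{2t}{1+\delta}\|\eta\|^2 .
\end{split}
\end{equation}

Now set $\varphi_0=\varphi$ and $\varphi_{j+1}=w_{t\eta_j}\circ\varphi_j$, where $\nu_j$ and $\eta_j$ are associated with $\varphi_j$ as above. The numbers $e_j=e(\varphi_j)$ are nonincreasing, so the same $t$ works at every step. By \eqref{eq:eta} and \eqref{eq:descent}, $e_j\to0$. If $e_j>0$, then \eqref{eq:eta}--\eqref{eq:descent} and right invariance give
\[
\sqrt{e_j}-\sqrt{e_{j+1}}\geq\frac{e_j-e_{j+1}}{2\sqrt{e_j}}\geq\frac{t\|\eta_j\|}{1+\delta}\geq\frac{d_{\WP}(\varphi_j,\varphi_{j+1})}{(1+\delta)^2}.
\]
If $e_j=0$, the sequence is constant from then on. Hence $\varphi_j$ converges in $T_0(1)$ to a point within distance $(1+\delta)^2\sqrt{e(\varphi)}$ of $\varphi$. Since $\sup|\xi|\leq\|\xi\|$ on $\mathcal H$, it converges to the same point in the Teichm\"uller metric. This point is $\id$, because $\sup|\nu_j|\leq\sup|\eta_j|\to0$. Letting $\delta\to0$ completes the proof.
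\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Since $\KK^p-1\geq p(\KK-1)$, Proposition~\ref{prop:lower} gives $E_p(\gamma)\geq pE_1(\gamma)\geq2\pi pI$.

For the upper bound, note that $\KK_{r_0}=(1+\sigma^2)/(1-\sigma^2)$ where $\sigma<1$. Therefore
\begin{equation}\label{eq:taylor}
\KK_{r_0}^p-1\leq2p\,\sigma^2+C_p\,\sigma^4\qquad\text{wherever }\sigma^2\leq3/4 .
\end{equation}
If $I\leq1$, then $\sup\sigma^2\leq\frac34I\leq\frac34$ by Lemma~\ref{lem:sigma}, so $r_0$ is itself a reflection. Integrating \eqref{eq:taylor} and using Lemma~\ref{lem:sigma} again gives $E_p(\gamma)\leq2\pi pI+C_pI^2$. If $I>1$, we use the reflection of Proposition~\ref{prop:surgery}. By \eqref{eq:a}, \eqref{eq:taylor} and Lemma~\ref{lem:sigma},
\[
E_p(\gamma)\leq C_p\int_{\Omega\setminus W}\sigma^2\,dA+A(W)\,\|K_r\|_\infty^p\leq C_pI^{2p+1}.
\]
This proves \eqref{eq:mean}.

The second assertion in \eqref{eq:mean-sharp} follows from Lemma~\ref{lem:cassini} for large $t$, and from the lower bound in \eqref{eq:mean} for $t$ in a bounded range. For the first assertion, fix $t>0$ and consider maps $f$ with $Sf(x)=\kappa x^n$, where $\kappa\geq0$ and $n\geq1$. For such a map,
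\[
\sup\sigma\leq\frac{C\kappa}{n^2},\qquad\int\sigma^2\,dA=\frac{2\pi\kappa^2}{(n+1)(n+2)(n+3)}.
\]
Let $\kappa_n$ be the value of $\kappa$ for which the integral equals $\pi t$. Then $\sup\sigma=O(n^{-1/2})$ uniformly in $\kappa\in[0,\kappa_n]$. For large $n$, each of these maps therefore bounds a finite-energy curve across which $r_0$ is a reflection. The energy is continuous in $\kappa$ and vanishes at $\kappa=0$. By Lemma~\ref{lem:sigma}, it is at least $t$ at $\kappa=\kappa_n$. So some $\kappa\in(0,\kappa_n]$ gives a curve with energy exactly $t$. By \eqref{eq:taylor}, this curve satisfies $E_p\leq2\pi pt+O(1/n)$. Letting $n\to\infty$ finishes the proof.
\end{proof}

\end{document}
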